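\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\title{Birkhoff's Riemann--Hilbert problem for $q$-difference systems with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\renewcommand{\labelenumi}{\rm (\arabic{enumi})}

\begin{abstract}
We answer Birkhoff's question whether a polynomial $q$-difference system can be constructed from its monodromy matrix, its exponents and its degree.
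The answer is negative in every rank $n\geq2$ and every degree.
We attach a finite union of polyhedral cones to the monodromy matrix, and use it to characterize the matrices for which all exponents can be prescribed.
Every irreducible matrix has this property.

Key words: $q$-difference system, Riemann--Hilbert problem, connection matrix, vector bundle, weighted flag.

2020 Mathematics Subject Classification Numbers: 39A13, 34M50, 14H60.
\end{abstract}

\section{Introduction}\label{secintro}

The Fuchsian differential system
\begin{align}\label{fuchs}
\frac{dy}{dz}=\sum_{i=1}^{m}\frac{A_{i}}{z-p_{i}}\,y,\qquad \sum_{i=1}^{m}A_{i}=0,
\end{align}
determines a representation of the fundamental group of $\mathbb{P}^{1}\setminus\{p_{1},\ldots,p_{m}\}$.
Hilbert's twenty-first problem asks whether every representation arises in this way.
The answer is positive if one local monodromy matrix is diagonalizable (Plemelj) or if the representation is irreducible (Bolibrukh, Kostov).
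In general it is negative (Bolibrukh).
See \cite{AB,Ko}.

In 1913, Birkhoff \cite{Bi} posed the corresponding problem for the $q$-difference system
\begin{align}\label{system}
Y(qz)=Q(z)Y(z),\qquad Q(z)=Q_{0}+Q_{1}z+\cdots+Q_{\mu}z^{\mu},
\end{align}
where $|q|>1$, $\mu\geq1$ and $Q_{0},Q_{\mu}\in GL_{n}(\C)$.
Let $s_{j}=q^{\rho_{j}}$ and $r_{j}=q^{-\sigma_{j}}$ be the eigenvalues of $Q_{0}$ and $Q_{\mu}$.
Under the non-resonance condition
\begin{align}\label{nonres}
s_{i}/s_{j}\notin q^{\Z},\qquad r_{i}/r_{j}\notin q^{\Z}\qquad(i\neq j),
\end{align}
the system (\ref{system}) has the fundamental solutions
\begin{align}
Y_{0}=A(z)z^{\rho},\qquad Y_{\infty}=q^{\mu(t^{2}-t)/2}B(z)z^{-\sigma},\qquad t=\frac{\log z}{\log q}.
\end{align}
Here, $z^{\rho}=\diag(z^{\rho_{1}},\ldots,z^{\rho_{n}})$, and $A$, $B$ are holomorphic and invertible near $0$, $\infty$, respectively.
Birkhoff's monodromy matrix is
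\begin{align}\label{monod}
Y_{\infty}^{-1}Y_{0}=q^{-\mu(t^{2}-t)/2}z^{\sigma}P(z)z^{\rho},\qquad P=B^{-1}A.
\end{align}
The matrix $P$ is holomorphic on $\C^{*}$, its determinant is not identically zero, and
\begin{align}\label{eqP}
P(qz)=z^{\mu}RP(z)S^{-1},\qquad S=\diag(s_{j}),\quad R=\diag(r_{j}).
\end{align}
We call a triple $(S,R,P)$ with these properties a datum, and we call it solvable if it comes from a system (\ref{system}).
Birkhoff's problem asks whether every datum is solvable.
If we add $k,l\in\Z^{n}$ to the exponents $\rho,\sigma$ and keep the matrix (\ref{monod}), then the datum is replaced by its shift
\begin{align}\label{shift}
(q^{k}S,\ q^{-l}R,\ z^{-l}Pz^{-k}).
\end{align}

In \cite{Bi}, it was shown that some shift of a given datum is solvable.
Thus the exponents were realized only up to integers.
In \cite{Sa}, Birkhoff's classification was extended to all regular singular systems, up to rational gauge transformations.
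In \cite{VL}, Vyugin and Levin returned to the problem with exact exponents, and proved that a datum is solvable if all zeros of $\det P$ are simple.
To our knowledge, the case of multiple zeros has remained open, even for irreducible $P$.

The purpose of this paper is to treat arbitrary $P$.
Let $Z(P)$ be a set of representatives of the zeros of $\det P$ modulo $q^{\Z}$, and put
\begin{align}
\kappa(P)=\sum_{c\in Z(P)}\dim\ker P(c).
\end{align}
If the zeros are simple, then $\kappa(P)=n\mu$.
The first result extends the theorem of \cite{VL} to the best possible bound for $\kappa(P)$, and answers Birkhoff's question.

\begin{mainthm}[Theorems \ref{thmkappa} and \ref{thmcounter}]
A datum with $\kappa(P)>(n-1)\mu$ is solvable.
For every $n\geq2$ and $\mu\geq1$, there is a non-resonant datum with $\kappa(P)=(n-1)\mu$ which is not solvable.
\end{mainthm}

For the other data, the answer depends on the block triangular forms of $P$.
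We number the $s_{j}$ so that $P_{jj}\not\equiv0$ for all $j$, and define $a\in\R^{n}$ and $h\in\Z^{n}$ by
\begin{align}\label{defah}
a_{j}=\frac{\log|s_{j}/r_{j}|}{\log|q|},\qquad
h_{j}=\#\{i\mid P_{ji}\not\equiv0\}-\#\{i\mid P_{ij}\not\equiv0\}.
\end{align}
In Definition \ref{defcone} we attach to $P$ a finite union $\cK\subset\R^{n}$ of closed polyhedral cones.
It is defined by linear inequalities for weighted flags in the cokernel of $P$.
The shift (\ref{shift}) leaves $\cK$ and $h$ unchanged, and replaces $a$ by $a+k+l$.

\begin{mainthm}[Theorem \ref{thmcone}]
Put $C=(4n^{4}\mu^{3})^{n}$.
For a non-resonant datum, we have
\begin{align}
a+Ch\in\cK\ \Longrightarrow\ \text{the datum is solvable}\ \Longrightarrow\ a\in\cK.
\end{align}
\end{mainthm}

\begin{mainthm}[Theorem \ref{thmall}]
All shifts of a non-resonant datum are solvable if and only if $h\in\cK$.
This holds for every irreducible $P$, whatever the multiplicities of its zeros.
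If $h\notin\cK$, then a positive proportion of the shifts is not solvable.
\end{mainthm}

These results decide solvability except when $a$ lies within a bounded distance of the boundary of $\cK$.
In rank two we decide the remaining cases as well (Theorem \ref{thmtwo}).
In rank three we show that the information which defines $\cK$ and $a$ cannot decide them (Proposition \ref{propthree}).

Several ideas in the proofs come from earlier work.
The use of subbundles as obstructions, the bound for the gaps in a splitting type, and the device of separating weights before correcting the splitting type go back to the work of Bolibrukh and Kostov on (\ref{fuchs}) \cite{AB,Ko}.
Moving a zero of $\det Q$ along its $q$-spiral is the analog of a Schlesinger transformation \cite{Bor}.
Lemma \ref{lemdescent} refines a count of the zeros of a minor which was used in \cite{VL}.
Stability of $q$-difference modules with filtrations at their singular points appears in \cite{Mo}.

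The paper is arranged in the following way.
In section \ref{secdata}, we translate Birkhoff's problem into a problem on lattices and weighted flags.
In section \ref{secexist}, we prove the solvability criteria.
In section \ref{seccounter}, we construct data which are not solvable.
In section \ref{secsum}, we review the results and list some remaining questions.

\section{Monodromy data}\label{secdata}

In this section, we first associate vector bundles on $\mathbb{P}^{1}$ with a datum.
We then describe these bundles by weighted flags and compute the degrees of their invariant subbundles.
We write $\lambda(z)=\log|z|/\log|q|$ and $[n]=\{1,\ldots,n\}$.

\subsection{Lattices}

In this subsection, $S$ and $R$ are arbitrary invertible matrices.

\begin{defn}
A datum of rank $n$ and degree $\mu$ is a triple $(S,R,P)$, where $S,R\in GL_{n}(\C)$, the matrix $P$ is holomorphic on $\C^{*}$, $\det P\not\equiv0$ and $P(qz)=z^{\mu}RP(z)S^{-1}$.
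It is solvable if there are a polynomial matrix $Q$ of degree $\mu$ and matrices $A$, $B$, holomorphic and invertible near $0$, $\infty$, such that
\begin{align}\label{solv}
A(qz)S=Q(z)A(z),\qquad z^{\mu}B(qz)R=Q(z)B(z),\qquad B^{-1}A=P.
\end{align}
\end{defn}

The first two equations continue $A$ and $B^{-1}$ holomorphically to $\C^{*}$, so the third one makes sense.

Let $\cO$ be the sheaf of holomorphic functions on $\C^{*}$, and put $L^{\infty}=\cO^{n}$ and $L^{0}=P\cO^{n}$.
For a germ $f$ of a meromorphic vector at a point, we define a germ $\Phi f$ at $q$ times that point by
\begin{align}
(\Phi f)(qz)=z^{\mu}Rf(z).
\end{align}
The equation for $P$ gives $\Phi L^{0}_{z}=L^{0}_{qz}$, and clearly $\Phi L^{\infty}_{z}=L^{\infty}_{qz}$.

\begin{defn}
A lattice is a locally free sheaf $V$ of meromorphic vectors on $\C^{*}$, of rank $n$, such that $V_{z}=L^{0}_{z}$ for small $|z|$, $V_{z}=L^{\infty}_{z}$ for large $|z|$, and $\Phi V_{z}\subset V_{qz}$ for all $z$.
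We extend $V$ to a vector bundle on $\mathbb{P}^{1}$, using the columns of $P$ as a frame at $0$ and the standard frame at $\infty$.
\end{defn}

Applying powers of $\Phi$, we find $L^{0}\subset V\subset L^{\infty}$.
By the Birkhoff--Grothendieck theorem, $V$ is a sum of line bundles of degrees $d_{1}\geq\cdots\geq d_{n}$.
Put $D=\diag(d_{i})$.
Thus $V$ has a frame $e_{1},\ldots,e_{n}$ on $\C^{*}$ whose matrix $G$ satisfies
\begin{align}\label{frame}
G=PA^{-1}\ \text{ near }0,\qquad G=B^{-1}z^{-D}\ \text{ near }\infty,
\end{align}
with $A$, $B$ holomorphic and invertible at these points.
In this frame, $\Phi$ has the matrix
\begin{align}
Q(z)=z^{\mu}G(qz)^{-1}RG(z).
\end{align}
The zeros of $\det Q$, counted with multiplicity, are called the zeros of $V$.
We put
\begin{align}
\|V\|=\sum_{i=1}^{n}|d_{i}|,\qquad \kappa(V)=\sum_{z\in\C^{*}}\dim\ker Q(z).
\end{align}

\begin{lemm}\label{lemQ}
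\begin{enumerate}
\item The entry $Q_{ij}$ is a polynomial of degree at most $\mu+d_{i}-d_{j}$.
The lattice $V$ has $n\mu$ zeros $z_{1},\ldots,z_{n\mu}$, and
\begin{align}\label{fuchsrel}
q^{\deg V}\prod_{\nu=1}^{n\mu}(-z_{\nu})=\frac{\det S}{\det R}.
\end{align}
\item The datum is solvable if and only if some lattice is a trivial bundle.
\end{enumerate}
\end{lemm}

\begin{proof}
The inclusion $\Phi V\subset V$ says that $Q$ is holomorphic on $\C^{*}$.
By (\ref{frame}), we have
\begin{align}\label{Qlocal}
Q(z)=A(qz)SA(z)^{-1},\qquad Q(z)=z^{\mu}(qz)^{D}B(qz)RB(z)^{-1}z^{-D}
\end{align}
near $0$ and $\infty$, respectively.
This gives the degree bounds.
It also shows that $\det Q$ has degree $n\mu$, constant term $\det S$ and leading coefficient $q^{\deg V}\det R$.
Hence (1) holds.

If $D=0$, then (\ref{frame}) and (\ref{Qlocal}) give (\ref{solv}).
Conversely, if (\ref{solv}) holds, then $B^{-1}\cO^{n}$ is a lattice with $D=0$.
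\end{proof}

For $c\in Z(P)$, let $T^{c}=L^{\infty}_{c}/L^{0}_{c}$.
By the Smith normal form, $T^{c}$ is a direct sum of $\dim\ker P(c)$ non-zero cyclic $\cO_{c}$-modules.
We put $T=\bigoplus_{c}T^{c}$.
A submodule of $T$ means a direct sum of submodules of the $T^{c}$.
To a lattice $V$ we attach the submodules
\begin{align}
F^{c}_{k}=\Phi^{-k-1}(V_{q^{k+1}c})/L^{0}_{c}\subset T^{c}\qquad(k\in\Z).
\end{align}

\begin{lemm}\label{lemchain}
The map $V\mapsto(F^{c}_{k})$ is a bijection from the lattices to the families of increasing chains of submodules with $F^{c}_{k}=0$ for $k\ll0$ and $F^{c}_{k}=T^{c}$ for $k\gg0$.
The quotient $F^{c}_{k}/F^{c}_{k-1}$ is isomorphic to the cokernel of $Q$ on the stalk at $q^{k}c$.
In particular, lattices exist, $\dim T=n\mu$, and $\kappa(V)\geq\kappa(P)$ for every lattice $V$.
\end{lemm}

\begin{proof}
Outside the spirals $q^{\Z}c$ we have $L^{0}=V=L^{\infty}$.
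On these spirals, the three conditions in the definition of a lattice are exactly the three conditions on the chains.
The map $\Phi^{k+1}$ identifies $F^{c}_{k}/F^{c}_{k-1}$ with $V_{q^{k+1}c}/\Phi V_{q^{k}c}$, which is the cokernel of $Q$ at $q^{k}c$.
The minimal number of generators of this cokernel is $\dim\ker Q(q^{k}c)$.
Generators of all the quotients lift to generators of $T^{c}$, so $\kappa(V)\geq\kappa(P)$.
\end{proof}

\subsection{Weighted flags}

In this subsection, the datum is non-resonant.
This means that $S$ and $R$ are diagonal and satisfy (\ref{nonres}).
Since $\det P\not\equiv0$, we can and do number the $s_{j}$ so that all $P_{jj}\not\equiv0$.
For $b\in\R^{n}$ and $I\subset[n]$, we write $b(I)=\sum_{j\in I}b_{j}$.

\begin{defn}
A subset $I\subset[n]$ is closed if $P_{ij}\equiv0$ for all $j\in I$ and $i\notin I$.
A closed set is split if its complement is also closed.
The matrix $P$ is irreducible if $\emptyset$ and $[n]$ are the only closed sets.
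\end{defn}

For a closed set $I$, the definition (\ref{defah}) gives
\begin{align}
h(I)=\#\{(i,j)\mid i\in I,\ j\notin I,\ P_{ij}\not\equiv0\}.
\end{align}
Thus $h(I)=0$ if $I$ is split, and $h(I)\geq1$ otherwise.
The principal submatrices $(S_{I},R_{I},P_{I})$ form a datum of rank $|I|$.
If the components of $Pg$ outside $I$ vanish, then so do those of $g$, because $P$ is block triangular.
Hence the module $T_{I}$ of this datum is a submodule of $T$, of dimension $|I|\mu$.

\begin{defn}
A weighted flag consists, for each $c\in Z(P)$, of a chain of submodules
\begin{align}
0=U^{c}_{0}\subset U^{c}_{1}\subset\cdots\subset U^{c}_{m_{c}}=T^{c},\qquad \dim U^{c}_{\nu}=\nu,
\end{align}
and of real numbers $w^{c}_{1}\leq\cdots\leq w^{c}_{m_{c}}$.
It is integral if $w^{c}_{\nu}\in\lambda(c)+\Z$ for all $c$ and $\nu$.
The weight of a submodule $T'\subset T$ is
\begin{align}
\wt(T')=\sum_{c}\sum_{\nu=1}^{m_{c}}w^{c}_{\nu}\dim\frac{T'\cap U^{c}_{\nu}}{T'\cap U^{c}_{\nu-1}}.
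\end{align}
\end{defn}

An integral weighted flag defines a lattice: we let $F^{c}_{k}$ be the largest $U^{c}_{\nu}$ with $w^{c}_{\nu}\leq\lambda(c)+k$, or $0$ if there is none.
By Lemma \ref{lemchain}, every lattice arises in this way.
The weights $w^{c}_{\nu}$ are the values of $\lambda$ at the zeros of the lattice on the spiral $q^{\Z}c$.

\begin{defn}\label{defcone}
Let $\cK$ be the set of all $b\in\R^{n}$ for which there is a weighted flag with
\begin{align}\label{ineq}
\wt(T)=b([n]),\qquad \wt(T_{I})\geq b(I)\quad\text{for every closed set }I.
\end{align}
\end{defn}

There are only finitely many possibilities for the array of integers $\dim(T_{I}\cap U^{c}_{\nu})$.
For each of them, the conditions on $(w,b)$ are linear and homogeneous.
Therefore $\cK$ is a finite union of closed polyhedral cones.
Multiplication by $z^{-l}$ identifies $T$ and all $T_{I}$ with the corresponding modules of the shift (\ref{shift}).
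Hence a shift does not change $\cK$.

For a lattice $V$ and a closed set $I$, let $V_{I}\subset V$ be the subbundle of the vectors whose components outside $I$ vanish.

\begin{lemm}\label{lemsub}
Let $V$ be the lattice of an integral weighted flag.
\begin{enumerate}
\item We have $\deg V_{I}=a(I)-\wt(T_{I})$ for every closed set $I$.
\item If $d_{r}-d_{r+1}>\mu$, then $d_{1}+\cdots+d_{r}=\deg V_{I}$ for some closed set $I$.
\end{enumerate}
\end{lemm}

\begin{proof}
The sheaf $V_{I}$ is the lattice of the datum $(S_{I},R_{I},P_{I})$ with the chains $F^{c}_{k}\cap T_{I}$.
We obtain (1) by applying $\lambda$ to the relation (\ref{fuchsrel}) for this lattice.

In the situation of (2), Lemma \ref{lemQ} gives $Q_{ij}=0$ for $j\leq r<i$.
Hence the subbundle $W$ spanned by $e_{1},\ldots,e_{r}$ is invariant under $\Phi$.
In the frame $P$ near $0$, it is a holomorphic family of subspaces $W(z)\subset\C^{n}$ with $W(qz)=SW(z)$.
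The $s_{j}$ are distinct, so $W(0)$ is a coordinate subspace $\C^{J}$.
Near $0$, we write $W(z)$ as the graph of a holomorphic matrix $(X_{ij}(z))_{i\notin J,\,j\in J}$.
Then $X_{ij}(qz)=(s_{i}/s_{j})X_{ij}(z)$, and (\ref{nonres}) forces $X_{ij}=0$.
In the same way, $W$ is a coordinate subspace $\C^{I}$ in the standard frame near $\infty$.
By analytic continuation, the columns of $P$ numbered by $J$ have no components outside $I$.
Since $|I|=|J|$ and $P_{jj}\not\equiv0$, we get $I=J$.
Thus $I$ is closed and $W=V_{I}$.
\end{proof}

\section{Existence of solutions}\label{secexist}

In this section, we construct trivial lattices.
We first show that a lattice with large kernels can be made closer to the trivial bundle by moving one zero.
This proves the criterion in terms of $\kappa(P)$.
We then apply the same step to lattices whose zeros are far apart, and obtain the criteria in terms of $\cK$.

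\begin{lemm}\label{lemdescent}
Let $S$ and $R$ be arbitrary, and let $V$ be a non-trivial lattice with $\kappa(V)>(n-1)\mu$.
Then there is a lattice $V'$ with $\|V'\|=\|V\|-1$ whose zeros are those of $V$, except that one zero is multiplied by $q$ or $q^{-1}$.
\end{lemm}

\begin{proof}
Suppose first that $d_{n}<0$.
Let $r\leq n-1$ be the number of indices $i$ with $d_{i}>d_{n}$.
We claim that there are $z_{0}\in\C^{*}$ and $v\in\ker Q(z_{0})$ with $v_{j}\neq0$ for some $j>r$.

Assume the contrary.
Then every kernel $\ker Q(z_{0})$ is contained in the kernel of the first $r$ columns of $Q(z_{0})$.
Take an $r\times r$ minor of these columns which is not identically zero (it is $1$ if $r=0$).
It vanishes at each $z_{0}$ to order at least $\dim\ker Q(z_{0})$, so it has at least $\kappa(V)$ zeros.
If $J$ is its set of rows, then by Lemma \ref{lemQ} its degree is at most
\begin{align}
r\mu+\sum_{i\in J}d_{i}-\sum_{i=1}^{r}d_{i}\leq r\mu\leq(n-1)\mu.
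\end{align}
This contradiction proves the claim.

Let $V'$ be obtained from $V$ by adjoining $Gv/(z-z_{0})$ to the stalk at $z_{0}$.
Since $Q(z)v/(z-z_{0})$ is holomorphic, $\Phi$ maps the new germ into $V_{qz_{0}}$.
Thus $V'$ is a lattice.
The length of $V_{qz}/\Phi V_{z}$ decreases by one at $z=z_{0}$ and increases by one at $z=z_{0}/q$.
Because $d_{j}$ is minimal and $v_{j}\neq0$, we may replace $e_{j}$ by $Gv$ and still have a frame of the form (\ref{frame}).
Dividing this vector by $z-z_{0}$ gives a frame of $V'$, in which $d_{j}$ is replaced by $d_{j}+1$.
Hence $\|V'\|=\|V\|-1$.

Suppose next that $d_{n}\geq0$, so that $d_{1}>0$.
We apply the same count to the minors of the rows $i$ with $d_{i}<d_{1}$.
It gives a point $z_{0}$ and a row vector $u$ with $uQ(z_{0})=0$ and $u_{j}\neq0$ for some $j$ with $d_{j}=d_{1}$.
Let $V'\subset V$ consist of the germs $Gy$ with $uy(qz_{0})=0$ at the point $qz_{0}$, with no condition elsewhere.
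Then $\Phi V_{z_{0}}\subset V'_{qz_{0}}$, so $V'$ is a lattice, and one zero moves from $z_{0}$ to $qz_{0}$.
The vectors $e_{i}-(u_{i}/u_{j})e_{j}$ $(i\neq j)$ and $(z-qz_{0})e_{j}$ form a frame of $V'$ of the form (\ref{frame}), in which $d_{j}$ is replaced by $d_{j}-1$.
\end{proof}

\begin{thm}\label{thmkappa}
Let $S$ and $R$ be arbitrary.
If $\kappa(P)>(n-1)\mu$, then the datum $(S,R,P)$ is solvable.
\end{thm}

\begin{proof}
By Lemma \ref{lemchain}, lattices exist and all of them satisfy $\kappa(V)>(n-1)\mu$.
By Lemma \ref{lemdescent}, a lattice with the least value of $\|V\|$ is trivial.
\end{proof}

\begin{rem}
Theorem \ref{thmkappa} allows resonant exponents and logarithmic terms.
For $n=1$ it shows that every datum is solvable.
\end{rem}

From now on, all data are non-resonant.
For $\varepsilon\geq0$ we put
\begin{align}
\gamma(\varepsilon)=2n^{2}\mu+(2n+1)\varepsilon.
\end{align}

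\begin{prop}\label{propsep}
Suppose that a weighted flag satisfies $w^{c}_{\nu+1}-w^{c}_{\nu}\geq\gamma(\varepsilon)$ for all $c$ and $\nu$, and
\begin{align}
\wt(T)\leq a([n])+\varepsilon,\qquad \wt(T_{I})\geq a(I)-\varepsilon\quad\text{for every closed set }I.
\end{align}
Then the datum is solvable.
\end{prop}

\begin{proof}
We round each $w^{c}_{\nu}$ up to an element of $\lambda(c)+\Z$, and let $V$ be the resulting lattice.
By Lemma \ref{lemsub} (1), we have $\deg V_{I}\leq\varepsilon$ for all closed $I$, and $\deg V\geq-\varepsilon-n\mu$.
Let $r$ be the least index with $d_{r}-d_{r+1}>\mu$, or $r=n$ if there is none.
Lemma \ref{lemsub} (2) gives
\begin{align}
r\bigl(d_{1}-(n-1)\mu\bigr)\leq d_{1}+\cdots+d_{r}\leq\varepsilon.
\end{align}
Thus $d_{1}\leq(n-1)\mu+\varepsilon$, and
\begin{align}
\|V\|=2\sum_{i=1}^{n}\max(d_{i},0)-\deg V\leq2n\bigl((n-1)\mu+\varepsilon\bigr)+\varepsilon+n\mu=\gamma(\varepsilon)-n\mu.
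\end{align}
After the rounding, two weights on the same spiral differ by more than $\gamma(\varepsilon)-1\geq\|V\|$.
Each application of Lemma \ref{lemdescent} changes one weight by $\pm1$.
Hence the zeros stay simple during $\|V\|$ applications, and $\kappa=n\mu$ at every step.
The last lattice is trivial.
\end{proof}

The next proposition removes the assumption on the gaps.
A margin in the inequalities for the non-split sets lets us spread the weights.
The split sets are handled by induction.

\begin{prop}\label{propmargin}
Let $\varepsilon\geq0$ and $\Lambda\geq(4n^{4}\mu^{3})^{n}(1+\varepsilon)$.
Suppose that a weighted flag satisfies
\begin{align}\label{margin}
\wt(T)\leq a([n])+\varepsilon,\qquad \wt(T_{I})\geq a(I)-\varepsilon+\Lambda h(I)\quad\text{for every closed set }I.
\end{align}
Then the datum is solvable.
\end{prop}

\begin{proof}
We use induction on $n$.
Put $\varepsilon'=(n\mu)^{2}\gamma(\varepsilon)$.
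Then
\begin{align}\label{eps}
2\varepsilon\leq\varepsilon',\qquad 1+\varepsilon'\leq4n^{4}\mu^{3}(1+\varepsilon)\leq\Lambda.
\end{align}

Suppose first that $\wt(T_{I})\geq a(I)-\varepsilon+\varepsilon'$ for every closed set $I\neq\emptyset,[n]$.
This is automatic if $n=1$.
We replace $w^{c}_{\nu}$ by
\begin{align}
w^{c}_{\nu}+\gamma(\varepsilon)\Bigl(\nu-\frac{m_{c}+1}{2}\Bigr).
\end{align}
This leaves $\wt(T)$ unchanged and changes each $\wt(T_{I})$ by at most $\varepsilon'$.
The new weights satisfy the assumptions of Proposition \ref{propsep}.

Otherwise, there is a closed set $I_{1}\neq\emptyset,[n]$ with
\begin{align}\label{tight}
a(I_{1})-\varepsilon\leq\wt(T_{I_{1}})<a(I_{1})-\varepsilon+\varepsilon'.
\end{align}
By (\ref{margin}) and (\ref{eps}), we have $h(I_{1})=0$.
Hence the datum is the direct sum of the data on $I_{1}$ and on its complement $I_{2}$.
Intersecting the flag with $T_{I_{1}}$ and projecting it to $T/T_{I_{1}}\simeq T_{I_{2}}$, we get weighted flags for the two summands.
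Here we delete the repeated terms together with their weights.
The weight functions of these flags are
\begin{align}
\wt_{1}(T_{I})&=\wt(T_{I})&&(I\subset I_{1}\text{ closed}),\\
\wt_{2}(T_{I})&=\wt(T_{I_{1}\cup I})-\wt(T_{I_{1}})&&(I\subset I_{2}\text{ closed}).
\end{align}
From (\ref{margin}), (\ref{eps}) and (\ref{tight}), we obtain
\begin{align}
\wt_{i}(T_{I_{i}})\leq a(I_{i})+\varepsilon',\qquad \wt_{i}(T_{I})\geq a(I)-\varepsilon'+\Lambda h(I)
\end{align}
for $i=1,2$ and all closed $I\subset I_{i}$.
Also $\Lambda\geq(4n^{4}\mu^{3})^{n-1}(1+\varepsilon')$ by (\ref{eps}).
By induction both summands are solvable, and so is their direct sum.
\end{proof}

\begin{thm}\label{thmcone}
Put $C=(4n^{4}\mu^{3})^{n}$.
If $a+Ch\in\cK$, then the datum is solvable.
If the datum is solvable, then an integral weighted flag satisfies (\ref{ineq}) with $b=a$, and hence $a\in\cK$.
\end{thm}

\begin{proof}
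Since $h([n])=0$, the first statement is Proposition \ref{propmargin} with $\varepsilon=0$.
If the datum is solvable, take a trivial lattice $V$.
Then $\deg V=0$, and every subbundle has degree at most $0$.
The second statement follows from Lemma \ref{lemsub} (1).
\end{proof}

\begin{thm}\label{thmall}
The following conditions are equivalent.
\begin{enumerate}
\item Every shift of the datum is solvable.
\item $\cK=\R^{n}$.
\item $h\in\cK$.
\item There is a weighted flag with $\wt(T)=0$ and $\wt(T_{I})\geq0$ for every closed set $I$, the inequality being strict when $I$ is not split.
\end{enumerate}
They hold if $P$ is irreducible or a direct sum of irreducible matrices.
If they fail, then a positive proportion of the shifts is not solvable.
\end{thm}

\begin{proof}
If (1) holds, then $a+\Z^{n}\subset\cK$ by Theorem \ref{thmcone}.
Since $\cK$ is closed and invariant under positive scaling, (2) follows.
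Clearly (2) implies (3), and (3) is equivalent to (4) by scaling the weights.

Assume (3), and take a flag satisfying (\ref{ineq}) with $b=h$.
Let $a'$ be the vector (\ref{defah}) of any shift, and put $\varepsilon=\max_{I}|a'(I)|$.
After multiplying the weights by a large $\Lambda$, the flag satisfies (\ref{margin}) for $a'$.
Thus (1) follows from Proposition \ref{propmargin}.

If $P$ is a direct sum of irreducible matrices, then every closed set is split.
In that case any flag with all weights zero satisfies (4).

If (2) fails, then the complement of $\cK$ is a non-empty open cone.
It contains $a+k+l$ for a positive proportion of the $(k,l)\in\Z^{2n}\cap[-N,N]^{2n}$ as $N\to\infty$.
These shifts are not solvable by Theorem \ref{thmcone}.
\end{proof}

\begin{rem}
Theorem \ref{thmcone} also determines the limiting proportion of solvable shifts.
It is the relative volume of $\{(x,y)\in[-1,1]^{2n}\mid x+y\in\cK\}$.
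Indeed, the solvable shifts lie between the two sets defined by $a+Ch+k+l\in\cK$ and $a+k+l\in\cK$.
Both sets have this density, because $\cK$ is a finite union of polyhedral cones.
\end{rem}

\section{Counterexamples}\label{seccounter}

In this section, we first determine all solvable data of rank two.
From this we obtain counterexamples in every rank and degree.
Finally, we examine the boundary of $\cK$ in rank three.
We use the theta function
\begin{align}
\theta(z)=\sum_{k\in\Z}q^{-k(k+1)/2}z^{k},\qquad \theta(qz)=z\theta(z),
\end{align}
whose zeros are simple and form the spiral $-q^{\Z}$.
For $x=(x_{1},\ldots,x_{\mu})\in(\C^{*})^{\mu}$, we put $\theta_{x}(z)=\prod_{\nu}\theta(z/x_{\nu})$.
This function satisfies the equation for the entry $P_{ij}$ in (\ref{eqP}) exactly when $x_{1}\cdots x_{\mu}=s_{j}/r_{i}$.

\begin{defn}
A datum of rank two is exceptional if, possibly after interchanging the indices $1$ and $2$, it has the following three properties.
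The entry $P_{21}$ is identically zero.
The entries $P_{11}$ and $P_{22}$ vanish to the same order $\ell_{c}$ at each $c\in Z(P)$.
The entry $P_{12}$ does not vanish at any $c\in Z(P)$.
\end{defn}

\begin{thm}\label{thmtwo}
A datum of rank two which is not exceptional is solvable.
An exceptional datum is solvable if and only if there are $u_{c}\in\lambda(c)+\Z$ such that
\begin{align}\label{twocond}
a_{1}\leq\sum_{c\in Z(P)}\ell_{c}u_{c}\leq a_{2}.
\end{align}
\end{thm}

\begin{proof}
By Theorem \ref{thmall}, we may assume that $P_{21}\equiv0$ and $P_{12}\not\equiv0$.
Then $\{1\}$ is the only non-split closed set.
We write $T_{1}=T_{\{1\}}$.

Suppose that the datum is not exceptional.
Adding a constant to all weights does not change $2\wt(T_{1})-\wt(T)$.
Hence, by Theorem \ref{thmall} (4), it suffices to find a weighted flag for which this number is positive.
Let $\ell'_{c}$ and $\ell''_{c}$ be the orders of $P_{11}$ and $P_{22}$ at $c$.
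If they differ for some $c$, we take $w^{c}_{\nu}=\ell'_{c}-\ell''_{c}$ for all $c$ and $\nu$, and get $2\wt(T_{1})-\wt(T)=\sum_{c}(\ell'_{c}-\ell''_{c})^{2}>0$.
Otherwise $P(c)=0$ for some $c$.
Then $T^{c}$ is a sum of two non-zero cyclic modules, while $T_{1}\cap T^{c}$ is cyclic.
Thus we can choose $U^{c}_{1}\not\subset T_{1}$.
We take $w^{c}_{1}=-1$ and all other weights zero, and get $2\wt(T_{1})-\wt(T)=1$.

Suppose that the datum is exceptional.
Then $P(c)$ has rank one, so $T^{c}$ is cyclic of dimension $2\ell_{c}$.
It has a unique flag of submodules, and $T_{1}\cap T^{c}=U^{c}_{\ell_{c}}$.
If the datum is solvable, take the integral weights given by Theorem \ref{thmcone}, and put $u_{c}=w^{c}_{\ell_{c}}$.
Since the weights are non-decreasing, we have
\begin{align}\label{twoineq}
a_{1}\leq\wt(T_{1})\leq\sum_{c}\ell_{c}u_{c}\leq\wt(T)-\wt(T_{1})\leq a_{2}.
\end{align}

Conversely, assume (\ref{twocond}) and start with $w^{c}_{\nu}=u_{c}$.
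By Lemma \ref{lemsub} (1), the numbers $\sum\ell_{c}u_{c}-a_{1}$ and $a_{2}-\sum\ell_{c}u_{c}$ are integers, and they are non-negative by assumption.
On one spiral, we decrease the first weight by the former and increase the last weight by the latter.
For the resulting lattice, the line bundles $V_{\{1\}}$ and $V/V_{\{1\}}$ have degree zero.
An extension of trivial bundles on $\mathbb{P}^{1}$ is trivial, so the datum is solvable.
\end{proof}

\begin{thm}\label{thmcounter}
For every $n\geq2$ and $\mu\geq1$, there is a non-resonant datum with $\kappa(P)=(n-1)\mu$ which is not solvable.
\end{thm}

\begin{proof}
Choose $x_{1},\ldots,x_{\mu},y_{1},\ldots,y_{\mu}\in\C^{*}$, distinct modulo $q^{\Z}$, such that $X=\prod x_{\nu}$ and $Y=\prod y_{\nu}$ satisfy $X/Y\notin q^{\Z}$.
Put $x'=(qx_{1},x_{2},\ldots,x_{\mu})$ and
\begin{align}\label{example}
S=\diag(qX,Y),\qquad R=\diag(1,Y/X),\qquad
P=\begin{pmatrix}\theta_{x'}&\theta_{y}\\0&\theta_{x}\end{pmatrix}.
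\end{align}
This datum is non-resonant and exceptional, with $\kappa(P)=\mu$ and $a_{1}=a_{2}+1$.
By Theorem \ref{thmtwo}, it is not solvable.

For $n>2$, we add diagonal entries $\theta_{x^{(j)}}$ for $3\leq j\leq n$, whose zeros lie on $(n-2)\mu$ new and distinct spirals.
We put $s_{j}=r_{j}\prod_{\nu}x^{(j)}_{\nu}$ and choose the $r_{j}$ so that (\ref{nonres}) holds.
Then $\kappa(P)=(n-1)\mu$.
The modules $T_{\{1,2\}}$ and $T_{\{3,\ldots,n\}}$ lie on different spirals, so their weights add up to $\wt(T)$.
Hence (\ref{ineq}) with $b=a$ forces $\wt(T_{\{1,2\}})=a_{1}+a_{2}$ and $\wt(T_{\{1\}})\geq a_{1}$.
As in (\ref{twoineq}), this gives $a_{1}\leq a_{2}$, which is false.
\end{proof}

\begin{rem}
For the matrix $P$ in (\ref{example}), Theorem \ref{thmtwo} shows that a shift is solvable exactly when $k_{1}+l_{1}<k_{2}+l_{2}$.
Thus half of the shifts are not solvable.
\end{rem}

In rank two, solvability is determined by $S$, $R$ and the modules $T_{I}\subset T$.
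This is no longer true in rank three.

\begin{prop}\label{propthree}
There are two non-resonant data of rank three and degree two, one solvable and the other not, which have the same $S$, $R$, $Z(P)$ and closed sets, and isomorphic systems of modules $T_{I}\subset T$.
\end{prop}

\begin{proof}
Choose $S$ and $R$ satisfying (\ref{nonres}), with $s_{1}s_{2}=r_{1}r_{2}$, $s_{3}=r_{3}$, and $s_{j}/r_{i}\notin q^{\Z}$ for $i,j\leq2$.
Put $\Delta=s_{1}s_{2}(1+z)^{4}$, and let $(d_{1},d_{2})$ be $(0,0)$ or $(1,-1)$.
Take polynomials $f$, $g$ of degree at most two, with coefficients $f_{2}$, $g_{2}$ of $z^{2}$, such that
\begin{align}
f(0)+g(0)=s_{1}+s_{2},\qquad q^{-d_{1}}f_{2}+q^{-d_{2}}g_{2}=r_{1}+r_{2},\qquad f(-1)\neq0.
\end{align}
Factor $fg-\Delta=uu'$ with $\deg u\leq2+d_{1}-d_{2}$ and $\deg u'\leq2+d_{2}-d_{1}$, and put
\begin{align}
Q=\begin{pmatrix}f&u\\u'&g\end{pmatrix},\qquad D=\diag(d_{1},d_{2}).
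\end{align}
Then $\det Q=\Delta$ and $Q(0)$ has the eigenvalues $s_{1},s_{2}$.
The matrix $z^{-2}(qz)^{-D}Qz^{D}$ is holomorphic at $\infty$, and its value there has the eigenvalues $r_{1},r_{2}$.
By the local theory of non-resonant systems \cite{Bi,Sa}, there are $A$ and $B$ satisfying (\ref{Qlocal}) for $\diag(s_{1},s_{2})$ and $\diag(r_{1},r_{2})$.
The matrices $G=B^{-1}z^{-D}$ and $P'=GA$ extend holomorphically to $\C^{*}$.
Thus $P'$ belongs to a datum of rank two, and $V'=G\cO^{2}$ is a lattice of splitting type $(d_{1},d_{2})$ with matrix $Q$.

All zeros of $V'$ are at $-1$, and $Q(-1)\neq0$.
By Lemma \ref{lemchain}, we may take $Z(P')=\{-1\}$, and the module of $P'$ is cyclic of dimension four.
No entry of $P'$ is identically zero.
Otherwise some entry $P'_{ij}$ would have all its zeros on $-q^{\Z}$, and (\ref{fuchsrel}) in rank one would give $s_{j}/r_{i}\in q^{\Z}$.

Now we put
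\begin{align}
P=\begin{pmatrix}P'&v\\0&\theta^{2}\end{pmatrix}.
\end{align}
Here, $v_{i}$ is a constant multiple of some $\theta_{x}$ with $x_{1}x_{2}=s_{3}/r_{i}$ and $x_{1},x_{2}\notin q^{\Z}$.
We choose the constants so that $v(-1)$ is not in the image of $P'(-1)$.
For both choices of $D$, the closed sets are $\emptyset$, $\{1,2\}$ and $[3]$.
The module $T$ is cyclic of dimension six, and $T_{\{1,2\}}$ is its submodule of dimension four.

We have $a_{1}+a_{2}=a_{3}=0$.
Hence the weights of a trivial lattice must satisfy $w_{1}+\cdots+w_{6}=0$ and $w_{1}+\cdots+w_{4}\geq0$.
Since they are non-decreasing, they all vanish.
For the lattice $V$ with these weights, $V_{\{1,2\}}=V'$ and $V/V'$ has degree zero.
Therefore $V$ is trivial if $D=0$, and is not trivial if $D=\diag(1,-1)$.
\end{proof}

\section{Summary and discussion}\label{secsum}

We studied Birkhoff's problem for the system (\ref{system}) with exact exponents and without any restriction on the zeros of the monodromy matrix.
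In section \ref{secdata}, we reduced it to a choice of weighted flags in the cokernel of $P$.
In section \ref{secexist}, we proved solvability when $\kappa(P)>(n-1)\mu$ and when $P$ is irreducible, and we characterized the matrices for which every choice of exponents is solvable.
In section \ref{seccounter}, we showed that the bound for $\kappa(P)$ is sharp, so the problem has a negative answer for all $n\geq2$ and $\mu\geq1$.

Three questions are not answered here.
\begin{enumerate}
\item For $n\geq3$ and $\kappa(P)\leq(n-1)\mu$, we have no general criterion for an individual datum with $a\in\cK$ and $a+Ch\notin\cK$.
Proposition \ref{propthree} shows that such a criterion must use more of $P$ than the modules $T_{I}\subset T$.
It would be interesting to express the missing conditions by determinants of theta functions.
\item The constant $C$ is exponential in $n$ only because of the induction over split sets.
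When $P$ is not a direct sum, the first case in the proof of Proposition \ref{propmargin} shows that $C=2n^{4}\mu^{3}$ suffices.
We do not know the best constant.
\item Theorems \ref{thmcone} and \ref{thmall} assume (\ref{nonres}).
Without this assumption there may be infinitely many invariant subbundles, and the definition of $\cK$ has to be changed accordingly.
\end{enumerate}

\end{document}
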